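\documentclass[reqno,letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\del}{\partial}
\newcommand{\chip}{\chi_{\mathrm{proj}}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Liberation of Projections by Abel Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collins and Kemp proved the Unification Conjecture $i^\ast=-\chip$ for two projections of trace $\frac12$. We give a short proof that uses no regularity of the liberation process. The Fourier series of the entropy is summed by Abel's method, and the inequalities of Jensen and Cauchy--Schwarz show that its time derivative tends to half the Fisher information from below, for every such pair of projections. We also give short proofs of the two theorems on which the original argument was built: the holomorphic PDE for the Cauchy transform of the operator-valued angle, and the existence of a continuous density that is analytic where positive.
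\end{abstract}

\tableofcontents

\section{Introduction}\label{section intro}

Take two lines through the origin of the plane, meeting at an angle $\theta/2$. The product of the reflections in these lines is a rotation, with eigenvalues $e^{\pm i\theta}$. Projecting from one line to the other and back is multiplication by $\cos^2(\theta/2)$. The same holds for each principal angle between two subspaces of $\C^d$. The relative position of two subspaces can thus be recorded by a measure on $[0,1]$ or by a measure on the circle, where Fourier series are available.

This paper uses the second description in infinite dimensions. Let $p,q$ be projections in a $\mathrm{II}_1$-factor $(\mathscr A,\tau)$, with $\tau(p)=\alpha$ and $\tau(q)=\beta$. Let $u_t$ be a free unitary Brownian motion, free from $\{p,q\}$, and put $p_t=u_tpu_t^\ast$. The pair $(p_t,q)$ is Voiculescu's {\em liberation process} \cite{V6}. Write $\mu_t$ for the spectral measure of the {\em operator-valued angle} $qp_tq$, and set
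\[ \nu_t=\mu_t-(1-\min\{\alpha,\beta\})\delta_0,\qquad G(t,z)=\int_0^1\frac{\nu_t(dx)}{z-x}. \]
In \cite{CK}, Collins and Kemp proved the following three theorems, each of the last two relying on the one before.

\begin{theorem}\label{thm PDE}
The function $G$ is jointly analytic in $t>0$ and $z\in\C_+$. With $a=2\min\{\alpha,\beta\}-1$ and $b=|\alpha-\beta|$, it solves
\begin{equation}\label{eq PDE}
\del_tG=\del_z\left[z(z-1)G^2-(az+b)G\right].
\end{equation}
\end{theorem}

\begin{theorem}\label{thm smoothing}
Suppose $\alpha=\beta=\frac12$ and $t>0$. Then $\nu_t$ has a density $\rho_t$, which is continuous on $(0,1)$ and real analytic wherever it is positive. Moreover,
\[ \rho_t(x)\le\frac{1+\sqrt{2/t}}{2\pi\sqrt{x(1-x)}}. \]
\end{theorem}

The third is their main result. It equates the mutual free information $i^\ast$, which is defined through the liberation process, with a quantity defined through matricial microstates (cf.\ Section \ref{section definitions}). It had been predicted by Hiai and Ueda \cite[Section 3.2]{HU}.

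\begin{theorem}\label{thm unification}
For any two projections $p,q$ of trace $\frac12$,
\[ i^\ast(p,q)=-\chip(p,q)+\chip(p)+\chip(q)=-\chip(p,q)\in[0,\infty]. \]
\end{theorem}

Our purpose is to give a simpler proof of Theorem \ref{thm unification}. Let $m_n(t)$ be the $n$th moment of the unitary $(2p_t-1)(2q-1)$. The Hiai--Petz formula says that $-2\chip(p_t,q)=\sum_{n\ge1}m_n(t)^2/n$. For $0<\lambda<1$, the Abel mean of this series can be differentiated term by term, so we may define
\[ I_t(\lambda)=-\frac{d}{dt}\sum_{n\ge1}\lambda^{2n}\frac{m_n(t)^2}{n}. \]
The key step, Proposition \ref{prop Fisher}, compares this with the liberation Fisher information $\varphi^\ast$:
\begin{equation}\label{eq key}
0\le I_t(\lambda)\le\varphi^\ast(p_t:q),\qquad \lim_{\lambda\uparrow1}I_t(\lambda)=\varphi^\ast(p_t:q).
\end{equation}
Integrating over $t$ proves the theorem. We obtain Equation \ref{eq key} straight from the definition of $\varphi^\ast$, without ever finding the liberation gradient. Consequently, we need not know that $\nu_t$ has a density, that $p_t$ and $q$ are in general position, or that either side of the theorem is finite.

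The results we quote from free probability are the rules of free It\^o calculus and the Hiai--Petz formula; both are also inputs to the earlier proofs. Theorems \ref{thm PDE} and \ref{thm smoothing} are not used. They follow quickly from the same moment equations, however, so we prove them as well.

\begin{remark}
The closest earlier work is that of Izumi and Ueda \cite{IU}, whose proof of Theorem \ref{thm unification} is the simplest we know of. After a change of variables, they identify $\nu_t$ with the law of a free unitary Brownian motion with a suitable initial distribution. They then invoke Voiculescu's theorems that this law has a bounded density and satisfies an entropy integral formula \cite[Corollaries 1.7 and 10.9]{V6}. They also use general position, obtained from \cite[Sections 8 and 12]{V6}, and adapt the computation in \cite[Section 12]{V6} to express the liberation gradient as a Hilbert transform. None of these steps is needed here. Hamdi \cite{H1,H2} extended the identity to arbitrary traces using Loewner chains; we do not treat that extension. (The related conjecture $\chi=\chi^\ast$ for general tuples has recently been answered in the negative, cf.\ \cite{OAI,Jekel}.)
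\end{remark}

\begin{remark}
Several of our tools are borrowed. The product of the two reflections was used in \cite{DHH}, and the results of Sections \ref{section reflections} and \ref{section moments} appear in \cite{H1}; we include their proofs. Regularizing the logarithmic energy with the Poisson kernel is a device from \cite[Proposition 10.8]{V6}, used again in \cite[Section 4]{IU}. What we add is the direct comparison in Equation \ref{eq key}, for an arbitrary pair of trace $\frac12$. Its two halves are modeled on the monotonicity and semicontinuity of free Fisher information \cite{V5,V6}. On the real line, a related Poisson kernel argument of Belinschi and Bercovici shows that a conjugate variable forces an $L^3$ density, cf.\ \cite[Chapter 8]{MS}.

The characteristics in Section \ref{section PDE} were studied in \cite{IU,H1}; here they replace the derivative estimates by which \cite{CK} obtains analyticity in $t$. Theorem \ref{thm smoothing} can also be deduced from \cite{IU} and Zhong's description of the subordination domain \cite{Zhong}. We avoid that domain by using the fixed point approach to subordination of Belinschi and Bercovici \cite{BB}.
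\end{remark}

Section \ref{section calculus} recalls the stochastic calculus we need. Section \ref{section flow} derives the moment equations and proves Theorem \ref{thm PDE}, and Section \ref{section local} proves Theorem \ref{thm smoothing}. Section \ref{section unification} proves Theorem \ref{thm unification}, and may be read directly after Proposition \ref{prop ODE}.

\subsection{Free Stochastic Calculus}\label{section calculus}

Let $x_t$ be an additive free Brownian motion, free from $\{p,q\}$. A process is {\bf adapted} if its value at time $t$ lies in the von Neumann algebra generated by $p$, $q$ and $(x_{t'})_{t'\le t}$. We use the following rules from \cite{BS}. Stochastic integrals of adapted processes have trace $0$; products of $dt$ with $dt$ or $dx$ vanish; and for It\^o processes $y,y'$,
\[ d(yy')=dy\,y'+y\,dy'+dy\,dy',\qquad dx\,y\,dx=\tau(y)\,dt. \]
The {\bf free unitary Brownian motion} \cite{Biane} is the unitary process with $u_0=1$ and
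\[ du_t=i\,dx_t\,u_t-\tfrac12u_t\,dt. \]
Placing the noise on the right, as in \cite{CK}, gives the same law at each fixed time, and only that law matters in the three theorems.

\section{The Flow on the Circle}\label{section flow}

\subsection{Two Reflections}\label{section reflections}

Put $r=2p-1$, $s=2q-1$ and $v=rs$. Then $r^2=s^2=1$, $s=rv$, and $rvr=svs=v^{-1}$. The reduced words in $r,s$ are $v^n$ and $rv^n$, for $n\in\Z$. Let $\kappa$ be the spectral measure of the unitary $v$. Since $v$ is conjugate to $v^{-1}$, this measure is invariant under $\zeta\mapsto\bar\zeta$, and its moments $m_n=\tau(v^n)=m_{-n}$ are real. Its {\bf Herglotz transform} on the unit disk $\D$ is
\begin{equation}\label{eq H}
H(w)=\int\frac{\zeta+w}{\zeta-w}\,\kappa(d\zeta)=1+2\sum_{n\ge1}m_nw^n,
\end{equation}
and $\Re H>0$ is the Poisson integral of $\kappa$. As for the other words, $rv^{n+2}=v^{-1}(rv^n)v$, so the trace of $rv^n$ is $\tau(r)$ for even $n$ and $\tau(s)$ for odd $n$. That is,
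\begin{equation}\label{eq en}
e_n\equiv\tau(rv^n)=\gamma+(-1)^n(\alpha-\beta),\qquad\text{where }\gamma=\alpha+\beta-1.
\end{equation}

\begin{lemma}\label{lemma measures}
Let $X(\zeta)=\frac14(2+\zeta+\zeta^{-1})$, so that $X(e^{i\theta})=\cos^2(\theta/2)$. Then
\[ 2\nu_0=X_\ast\kappa+\gamma\delta_1-b\delta_0. \]
\end{lemma}

\begin{proof}
The operator $X(v)$ commutes with $s$, hence with $q$. Since $qvq=qv^{-1}q=qrq=2qpq-q$, we have $qX(v)=qpq$. Thus, for $n\ge1$,
\[ 2\tau[(qpq)^n]=\tau[X(v)^n]+\tau[sX(v)^n]. \]
By Equation \ref{eq en}, $\tau[sf(v)]=\gamma f(1)-(\alpha-\beta)f(-1)$ for every Laurent polynomial $f$, so the last term is $\gamma$. The two measures therefore have the same moments of positive order. They also have the same mass, $2\min\{\alpha,\beta\}=1+\gamma-b$.
\end{proof}

\subsection{The Moment Equations}\label{section moments}

Applying Section \ref{section reflections} to $(p_t,q)$ defines $r_t$, $v_t$, $\kappa_t$, $m_n(t)$ and $H(t,w)$. The numbers $e_n$ do not depend on $t$. For $n\ge1$, set
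\begin{equation}\label{eq cn}
c_n=\sum_{k=0}^{n-1}(m_km_{n-k}-e_ke_{n-k}),
\end{equation}
and note that $|c_n|\le2n$.

\begin{proposition}\label{prop ODE}
For $n\ge1$, the function $m_n$ is $C^1$ on $[0,\infty)$, and $m_n'=-nc_n$.
\end{proposition}

\begin{proof}
We suppress $t$. The product rule gives $dr=i(dx\,r-r\,dx)+(e_0-r)\,dt$, and so
\[ dv=i(dx\,r-r\,dx)s+(e_0s-v)\,dt. \]
Expanding the four terms that are quadratic in $dx$, we find for adapted $y$ that
\[ dv\,y\,dv=2\left[\tau(sy)s-\tau(vy)v\right]dt. \]
In the expansion of $d(v^n)$ there are $n-k$ pairs of factors at distance $k$. Since $\tau(sv^{k-1})=e_k$,
\begin{align*}
dm_n&=n\,\tau(v^{n-1}dv)+\sum_{k=1}^{n-1}(n-k)\,\tau(v^{n-k-1}\,dv\,v^{k-1}\,dv)\\
&=n(e_0e_n-m_n)\,dt+\sum_{k=1}^{n-1}2(n-k)(e_ke_{n-k}-m_km_{n-k})\,dt.
\end{align*}
Averaging the terms $k$ and $n-k$ replaces $2(n-k)$ by $n$. Hence $dm_n=-nc_n\,dt$. In particular all the moments are continuous, and so is $c_n$.
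\end{proof}

\begin{corollary}\label{cor H}
Let $B(w)=\gamma\frac{1+w}{1-w}-b\frac{1-w}{1+w}$. Then $H$ is $C^1$ on $[0,\infty)\times\D$, and
\begin{equation}\label{eq PDE H}
\del_tH=-\tfrac12w\,\del_w(H^2-B^2).
\end{equation}
\end{corollary}

\begin{proof}
Since $|m_n|\le1$ and $|m_n'|\le2n^2$, the series for $H$ and its first derivatives converge locally uniformly. For $n\ge1$, the coefficient of $w^n$ in $H^2$ is $4\sum_{k=0}^{n-1}m_km_{n-k}$. In $B^2$ it is $4n(\gamma^2+(-1)^nb^2)$, which equals $4\sum_{k=0}^{n-1}e_ke_{n-k}$ by Equation \ref{eq en}. So both sides of Equation \ref{eq PDE H} equal $-2\sum_{n\ge1} nc_nw^n$.
\end{proof}

\subsection{The Proof of Theorem \ref{thm PDE}}\label{section PDE}

\begin{lemma}\label{lemma analytic}
The function $H$ is jointly analytic on $(0,\infty)\times\D$.
\end{lemma}

\begin{proof}
Fix $t_0>0$ and $w_0\in\D$. The holomorphic system of ODEs
\[ \del_\sigma W=WY,\qquad \del_\sigma Y=WB(W)B'(W),\qquad (W,Y)|_{\sigma=0}=(w,H(t_0,w)) \]
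has a solution that is holomorphic in $(\sigma,w)$ near $(0,w_0)\in\C^2$. For small real $\sigma$ and $w$ near $w_0$, let $\omega$ solve $\del_\sigma\omega=\omega H(t_0+\sigma,\omega)$ with $\omega(0)=w$. By Equation \ref{eq PDE H}, the pair $(\omega,H(t_0+\sigma,\omega))$ solves the system above. By uniqueness,
\[ H(t_0+\sigma,W(\sigma,w))=Y(\sigma,w). \]
Since $W(0,w)=w$, the map $(\sigma,w)\mapsto(t_0+\sigma,W(\sigma,w))$ has a holomorphic inverse near $(t_0,w_0)$. Composing $Y$ with this inverse gives a holomorphic extension of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm PDE}]
The map $z=X(w)$ is a conformal bijection from $\D\setminus\{0\}$ onto $\C\setminus[0,1]$. Put $S=(1-w^2)/(4w)$. Then
\[ S^2=z(z-1),\qquad w\,\del_w=-S\,\del_z,\qquad \frac{S}{z-X(\zeta)}=\frac12\left(\frac{\zeta+w}{\zeta-w}+\frac{\bar\zeta+w}{\bar\zeta-w}\right)\quad(|\zeta|=1). \]
Also $B=\gamma S/(z-1)-bS/z$, so $SB=az+b$, because $a=\gamma-b$. Lemma \ref{lemma measures}, applied to $(p_t,q)$, now reads $2SG=H+B$. Hence $G$ is jointly analytic by Lemma \ref{lemma analytic}, and
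\[ H^2-B^2=2SG\,(2SG-2B)=4\left[z(z-1)G^2-(az+b)G\right]. \]
Substituting in Equation \ref{eq PDE H} and dividing by $2S$ gives Equation \ref{eq PDE}.
\end{proof}

\section{Local Properties of the Measure $\nu_t$}\label{section local}

For the rest of the paper $\alpha=\beta=\frac12$. Thus $e_n=0$, $B=0$, and $2\nu_t=X_\ast\kappa_t$.

\subsection{A Fixed Point Equation}

Let $\Pi=\{z:\Re z>0\}$ and $h_t(z)=H(t,e^{-z})$. Each $h_t$ is a $2\pi i$-periodic holomorphic map from $\Pi$ to $\Pi$. Equations \ref{eq PDE H} and \ref{eq H} give
\[ \del_th=h\,\del_zh,\qquad |h_0(z)|\le\coth(\tfrac12\Re z)\le1+\frac{2}{\Re z}. \]

\begin{lemma}\label{lemma fixed}
For $t>0$ and $z\in\Pi$, we have $h_t(z)=h_0(z+th_t(z))$. Consequently,
\begin{equation}\label{eq bounds}
|h_t|\le1+\frac{2}{t\,\Re h_t},\qquad \Re h_t\le1+\sqrt{2/t}.
\end{equation}
\end{lemma}

\begin{proof}
Put $y=h_t(z)\in\Pi$ and $g(\sigma)=h_{t-\sigma}(z+\sigma y)-y$ for $0\le\sigma\le t$. Then $g(0)=0$ and $g'(\sigma)=-(\del_zh_{t-\sigma})(z+\sigma y)\,g(\sigma)$, so $g(t)=0$. This is the fixed point equation. The first bound follows from the bound on $h_0$, and it implies the second at every point where $\Re h_t\ge\sqrt{2/t}$.
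\end{proof}

\begin{lemma}\label{lemma boundary}
Let $t>0$ and $z_0\in i\R$. Either $\Re h_t(z)\to0$ as $z\to z_0$ in $\Pi$, or $h_t$ extends holomorphically to a neighborhood of $z_0$, with $\Re h_t(z_0)>0$.
\end{lemma}

\begin{proof}
For $\Re z\ge0$, the function $F_z(y)=h_0(z+ty)$ maps $\Pi$ into $\Pi$. It is periodic, so it is not an automorphism. By the Schwarz lemma it has at most one fixed point in $\Pi$, and $|F_z'|<1$ at such a point.

Suppose the first alternative fails. By Equation \ref{eq bounds}, there are points $z_n\to z_0$ for which $h_t(z_n)$ converges to some $y_0\in\Pi$. Lemma \ref{lemma fixed} gives $F_{z_0}(y_0)=y_0$, and so $F_{z_0}'(y_0)\ne1$. Since $F_z(y)$ is holomorphic in both variables near $(z_0,y_0)$, the implicit function theorem provides a holomorphic solution $y(z)\in\Pi$ of $F_z(y)=y$ on a disk about $z_0$. By uniqueness of the fixed point, $y(z)=h_t(z)$ when $\Re z>0$.
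\end{proof}

\subsection{The Proof of Theorem \ref{thm smoothing}}

\begin{proof}
By Lemma \ref{lemma boundary}, the Poisson integral $\Re H(t,\cdot)$ of $\kappa_t$ has a limit at every point of the circle, so it extends continuously to $\overline\D$. Its boundary function $k_t(\theta)$ is therefore a continuous density for $\kappa_t$ with respect to $d\theta/2\pi$. By the same lemma $k_t$ is real analytic where it is positive, and $k_t\le1+\sqrt{2/t}$ by Equation \ref{eq bounds}. Finally, $k_t$ is even and $2\nu_t=X_\ast\kappa_t$, so $\nu_t$ has the density
\[ \rho_t(x)=\frac{k_t(2\arccos\sqrt x)}{2\pi\sqrt{x(1-x)}}.\qedhere \]
\end{proof}

\section{The Unification Conjecture at Trace $\frac12$}\label{section unification}

\subsection{Mutual Information and Projection Entropy}\label{section definitions}

We recall the definitions from \cite{V6}. Suppose the two-dimensional algebras $W^\ast(p)$ and $W^\ast(q)$ are algebraically free, meaning that the reduced words in $r,s$ are linearly independent. The span $\mathscr P$ of these words then carries a derivation $\delta\colon\mathscr P\to\mathscr P\otimes\mathscr P$ with
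\[ \delta(r)=r\otimes1-1\otimes r,\qquad\delta(s)=0. \]
Put $\Lambda=(\tau\otimes\tau)\circ\delta$. If there is a {\bf liberation gradient} $j\in L^2(W^\ast(p,q),\tau)$ such that $\Lambda(y)=\tau(jy)$ for all $y\in\mathscr P$, the {\bf Fisher information} is $\varphi^\ast(p:q)=\|j\|_2^2$. In all other cases, including the failure of algebraic freeness, it is $\infty$. The {\bf mutual free information} is
\[ i^\ast(p,q)=\frac12\int_0^\infty\varphi^\ast(p_t:q)\,dt. \]

For the entropy, take two independent, uniformly distributed projections of rank $\lfloor N/2\rfloor$ on $\C^N$. Let $\pi_N(m,\epsilon)$ be the probability that their normalized mixed moments of order at most $m$ lie within $\epsilon$ of those of $(p,q)$. The {\bf projection free entropy} is
\[ \chip(p,q)=\inf_{m,\epsilon}\limsup_{N\to\infty}N^{-2}\log\pi_N(m,\epsilon). \]
For a single projection the corresponding probability is eventually $1$, so $\chip(p)=\chip(q)=0$. For a pair of trace $\frac12$, the formula of Hiai and Petz is as follows.

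\begin{proposition}[{\cite[Theorem 3.2, Proposition 3.3]{HP}}]\label{prop HP}
If $p\wedge q$, $p\wedge q^\perp$, $p^\perp\wedge q$ and $p^\perp\wedge q^\perp$ all vanish, then
\begin{equation}\label{eq HP}
\chip(p,q)=\iint\log|x-y|\,\nu_0(dx)\nu_0(dy)+\tfrac12\log2.
\end{equation}
Otherwise $\chip(p,q)=-\infty$.
\end{proposition}

\noindent See \cite[Section 4]{IU} for this normalization, and \cite[Proposition 1.1]{HU} for the statement in terms of $2\nu_0$. The additive constant makes $\chip$ vanish on a free pair.

\begin{corollary}\label{cor entropy}
For every pair of trace $\frac12$, we have $-2\chip(p,q)=\sum_{n\ge1}m_n^2/n$.
\end{corollary}

\begin{proof}
At trace $\frac12$,
\[ \nu_0\{1\}=\tau(p\wedge q)=\tau(p^\perp\wedge q^\perp),\qquad \nu_0\{0\}=\tau(p^\perp\wedge q)=\tau(p\wedge q^\perp). \]
So in the second case of Proposition \ref{prop HP}, $\nu_0$ has an atom, and Equation \ref{eq HP} still holds, with both sides $-\infty$. On the circle, $4|X(\zeta)-X(\xi)|=|1-\zeta\xi|\,|1-\zeta\bar\xi|$. Since $2\nu_0=X_\ast\kappa$ and $\kappa$ is symmetric,
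\[ 2\chip(p,q)=\iint\log|1-\zeta\xi|\,d\kappa\,d\kappa=\lim_{\lambda\uparrow1}\iint\log|1-\lambda\zeta\xi|\,d\kappa\,d\kappa=-\lim_{\lambda\uparrow1}\sum_{n\ge1}\lambda^n\frac{m_n^2}{n}. \]
The middle equality is monotone convergence, as $\lambda^{-1}|1-\lambda e^{i\theta}|^2=\lambda+\lambda^{-1}-2\cos\theta$ decreases when $\lambda\uparrow1$. The last series has non-negative terms, and the result follows.
\end{proof}

\subsection{Fisher Information as an Abel Limit}

In this section the pair $(p,q)$ is fixed, and $\varphi^\ast=\varphi^\ast(p:q)$. Since $e_n=0$, any two Laurent polynomials $f,g$ satisfy
\begin{equation}\label{eq orthogonal}
\|f(v)+rg(v)\|_2^2=\int(|f|^2+|g|^2)\,d\kappa.
\end{equation}
In particular, algebraic freeness holds exactly when $\kappa$ has infinite support.

\begin{lemma}\label{lemma Lambda}
Suppose $\kappa$ has infinite support. Then $\Lambda(1)=0$ and $\Lambda(v^{\pm n})=\mp c_n$ for $n\ge1$. Moreover, $\varphi^\ast$ is the least constant $M$ such that
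\begin{equation}\label{eq dual}
|\Lambda(f(v))|^2\le M\int|f|^2\,d\kappa\quad\text{for all Laurent polynomials }f,
\end{equation}
and it is $\infty$ if there is no such constant.
\end{lemma}

\begin{proof}
From $\delta(v)=r\otimes s-1\otimes v$ and $s=rv$ we get
\[ \delta(v^n)=\sum_{k=0}^{n-1}\left(v^kr\otimes rv^{n-k}-v^k\otimes v^{n-k}\right), \]
so $\Lambda(v^n)=-c_n$ by Equation \ref{eq cn}. For any word $y$ in $r,s$, summing over the occurrences of $r$ gives
\[ \Lambda(y)=\sum_{y=y_1ry_2}\left[\tau(y_1r)\tau(y_2)-\tau(y_1)\tau(ry_2)\right]. \]
The adjoint of a word is its reversal, and all words have real trace. Hence $\Lambda(y^\ast)=-\Lambda(y)$. It follows that $\Lambda(v^{-n})=c_n$, and that $\Lambda$ vanishes on the self-adjoint words $1$ and $rv^n$, $n\in\Z$.

By the Riesz representation theorem, $\varphi^\ast$ is the squared norm of $\Lambda$ on $(\mathscr P,\|\cdot\|_2)$. By Equation \ref{eq orthogonal}, this norm may be computed on the elements $f(v)$ alone.
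\end{proof}

We come to the key step.

\begin{proposition}\label{prop Fisher}
Let $p,q$ be any projections of trace $\frac12$. For $0<\lambda<1$, put $I(\lambda)=2\sum_{n\ge1}\lambda^{2n}m_nc_n$. Then $0\le I(\lambda)\le\varphi^\ast$, and $I(\lambda)\to\varphi^\ast$ as $\lambda\uparrow1$.
\end{proposition}

\begin{proof}
Write $H(\lambda e^{i\theta})=P(\theta)+iQ(\theta)$, so that $P>0$, and let $\av{\,\cdot\,}$ denote the integral against $d\theta/2\pi$. Since $e_n=0$, we have $H^2=1+4\sum_{n\ge1}c_nw^n$. The imaginary parts of $H$ and $\frac12H^2$ are thus
\[ Q=2\sum_{n\ge1}\lambda^nm_n\sin n\theta,\qquad QP=2\sum_{n\ge1}\lambda^nc_n\sin n\theta. \]
By Parseval's identity, $I(\lambda)=\av{Q^2P}\ge0$.

Suppose first that $\kappa$ has infinite support. For a trigonometric polynomial $f$, let $f_\lambda$ be its convolution with the Poisson kernel, which multiplies the $n$th Fourier coefficient by $\lambda^{|n|}$. Then
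\begin{equation}\label{eq Poisson}
\int f_\lambda\,d\kappa=\av{fP},\qquad \Lambda(f_\lambda(v))=i\av{fQP},
\end{equation}
as one checks on $f=e^{in\theta}$, using Lemma \ref{lemma Lambda} for the second identity.

{\em Upper bound.} We may assume $\varphi^\ast<\infty$. Jensen's inequality gives $|f_\lambda|^2\le(|f|^2)_\lambda$. So, by Equations \ref{eq dual} and \ref{eq Poisson},
\[ |\av{fQP}|^2\le\varphi^\ast\int|f_\lambda|^2\,d\kappa\le\varphi^\ast\av{|f|^2P}. \]
Letting $f\to Q$ uniformly yields $I(\lambda)^2\le\varphi^\ast I(\lambda)$, and so $I(\lambda)\le\varphi^\ast$.

{\em Lower bound.} Let $M=\liminf_{\lambda\uparrow1}I(\lambda)$; we may assume $M<\infty$. By Equation \ref{eq Poisson} and the Cauchy--Schwarz inequality,
\[ |\Lambda(f_\lambda(v))|^2\le\av{Q^2P}\av{|f|^2P}=I(\lambda)\int(|f|^2)_\lambda\,d\kappa. \]
Fix $f$ and let $\lambda\uparrow1$. As $f$ has only finitely many terms, we obtain Equation \ref{eq dual}. Hence $\varphi^\ast\le M$.

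Finally, suppose $\kappa$ has finite support, so that $\varphi^\ast=\infty$. The mean value property of $\Re H^3$ says that $\av{P^3}=1+3I(\lambda)$. Since $\kappa$ has an atom, $P$ exceeds a fixed positive multiple of $(1-\lambda)^{-1}$ on an arc of length $1-\lambda$. Hence $I(\lambda)\to\infty$.
\end{proof}

\subsection{The Proof of Theorem \ref{thm unification}}

\begin{proof}
Let $I_t(\lambda)$ be the quantity in Proposition \ref{prop Fisher} for the pair $(p_t,q)$. By Proposition \ref{prop ODE},
\[ \frac{d}{dt}\sum_{n\ge1}\lambda^{2n}\frac{m_n(t)^2}{n}=-2\sum_{n\ge1}\lambda^{2n}m_n(t)c_n(t)=-I_t(\lambda), \]
where both series converge uniformly in $t\ge0$. The same proposition gives $m_n'=-nm_n-n\sum_{k=1}^{n-1}m_km_{n-k}$, so induction on $n$ shows that $m_n(t)\to0$ as $t\to\infty$. Therefore
\begin{equation}\label{eq integrated}
\int_0^\infty I_t(\lambda)\,dt=\sum_{n\ge1}\lambda^{2n}\frac{m_n(0)^2}{n}.
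\end{equation}
Let $\lambda\uparrow1$. By Corollary \ref{cor entropy}, the right side tends to $-2\chip(p,q)$. By Proposition \ref{prop Fisher}, the integrands are non-negative and converge pointwise to $\varphi^\ast(p_t:q)$, which is therefore measurable, and they never exceed it. So the left side is at most $2i^\ast(p,q)$, and by Fatou's lemma it tends to $2i^\ast(p,q)$. Thus $i^\ast(p,q)=-\chip(p,q)$ in $[0,\infty]$. Since $\chip(p)=\chip(q)=0$, this is the theorem.
\end{proof}

\end{document}
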